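\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}

\title{Asymptotically Optimal Approximations for\\ Submodular Independent Sets in Elimination Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Quanrud gave a randomized $\frac{1}{e(k+1)}$-approximation for maximizing a non-negative submodular function over the independent sets of a $k$-perfectly orientable graph. Even for maximum weight independent set (MWIS), the best ratio known in these graphs has been $\frac1{2k}$. We give a deterministic algorithm with ratio $\frac{1}{k+O(\sqrt k)}$ for every non-negative submodular function, and $\frac{1-\eps}{k+1}$ for MWIS. We also prove that, for every $k\ge2$, a $\frac{1}{k-\eps}$-approximation for MWIS is NP-hard already in the subclass of inductively $k$-independent graphs. The optimal ratio is therefore $\frac{1+o(1)}{k}$ in both classes, whether the objective is modular, monotone submodular or non-monotone submodular.

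For inductively $k$-independent graphs we describe a second, randomized algorithm that improves the known submodular ratios for every $k$. For monotone functions on interval and chordal graphs it raises the ratio from $1/4$ to $0.317$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices, and let $\alpha(G)$ be the largest size of an independent set in $G$. The maximum weight independent set problem (MWIS) has no useful approximation in general graphs. Many of its tractable cases have a common explanation: each vertex has to answer for only some of its neighbors, and few of those are pairwise non-adjacent. Two definitions make this precise.

\begin{definition}[\cite{AADK02,YB12}]
$G$ is \emph{inductively $k$-independent} if its vertices have an ordering $v_1,\dots,v_n$ in which every set $A_i=N(v_i)\cap\{v_{i+1},\dots,v_n\}$ satisfies $\alpha(G[A_i])\le k$. It is \emph{$k$-simplicial} if, moreover, every $A_i$ is a union of $k$ cliques.
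\end{definition}

\begin{definition}[\cite{KT14}, in the relaxed form of \cite{CQ23}]
$G$ is \emph{$k$-perfectly orientable} if its edges have an orientation in which every out-neighborhood $N^+(v)$ satisfies $\alpha(G[N^+(v)])\le k$.
\end{definition}

The first class is the case of an acyclic orientation. It contains the chordal graphs ($k=1$) and the intersection graphs of disks and pseudo-disks. The second class also contains the $k$-interval graphs, in which a vertex is a union of $k$ intervals. As in earlier work, the ordering or orientation is part of the input. MWIS has a $\frac1k$-approximation in the first class \cite{AADK02,YB12} and a $\frac1{2k}$-approximation in the second \cite{BHNSS06,KT14}.

\subsection{Independent sets with a submodular objective}

We are given a value oracle for a submodular function $f:2^V\to\mathbb{R}_+$ with $f(\emptyset)=0$, and we seek an independent set $S$ that maximizes $f(S)$. We write $\opt$ for the optimum value. MWIS is the case of a modular $f$.

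\medskip\noindent\emph{Motivation and related work:}
Chekuri and Quanrud \cite{CQ23} introduced this problem for the two classes. For $k$-perfectly orientable graphs they used contention resolution \cite{CVZ14} and obtained randomized ratios of about $\frac1{ek}$. For inductively $k$-independent graphs their primal-dual method has ratio about $\frac1k$ for monotone $f$ and about $\frac{1}{2k}$ in general. Table~\ref{tab} lists the exact bounds, which are the best we know of. Among other questions, they asked for a deterministic algorithm for orientable graphs, for a deterministic algorithm for non-monotone functions, and for a ratio above $1/4$ for monotone functions on interval graphs.

The strongest lower bound we know of is inherited from $K_{1,k+1}$-free graphs, which are inductively $k$-independent in any order. There MWIS is hard to approximate within a factor of about $k/4$ \cite{LM24,MZ24}, and Hajiaghayi and Mittal \cite{HM26} recently gave a matching algorithm. For orientable graphs the leading constant was thus known only to lie between $1/4$ and $e$.

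\subsection{Results}

We show that the leading constant is $1$. The main result is the following algorithm.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a deterministic polynomial-time algorithm that, given $k$, a $k$-perfectly orientable graph with its orientation, and $f$, returns an independent set $S$ with $f(S)\ge\frac{1-\eps}{\rho}\opt$, where
\[
\rho=\begin{cases}
k+1&\text{if $f$ is modular,}\\
k+2+2\sqrt{k+1}&\text{if $f$ is monotone submodular,}\\
k+4+2\sqrt{2k+4}&\text{if $f$ is non-negative submodular.}
\end{cases}
\]
The degree of the polynomial does not depend on $k$.
\end{theorem}

A matching lower bound holds in the smallest of the classes and for the simplest objective.

\begin{theorem}\label{thm:hard}
For every integer $k\ge2$ and every $\eps\in(0,1)$, it is NP-hard to obtain a $\frac1{k-\eps}$-approximation for MWIS in $k$-simplicial graphs, even when the ordering is given.
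\end{theorem}

\begin{corollary}
Suppose $\mathrm{P}\ne\mathrm{NP}$. For each of the two graph classes and each of the three kinds of objective, the best deterministic polynomial-time ratio is $\frac{1+o(1)}k$ as $k\to\infty$. For MWIS in inductively $k$-independent graphs it is exactly $\frac1k$.
\end{corollary}

Randomization does not change this unless $\mathrm{NP}\subseteq\mathrm{BPP}$. When an ordering is available, a simpler algorithm gives better lower-order terms.

\begin{theorem}\label{thm:ind}
Let $\lambda_k>0$ solve $e^\lambda=1+\lambda+1/k$, and put
\[
\rho_k=k+1+k\lambda_k<k+1+\sqrt{2k},\qquad
\rho'_k=\min_{0<\lambda\le1}\Big(k+\frac1\lambda\Big)e^\lambda<k+2+2\sqrt{k+1}.
\]
For every fixed $\eps>0$ there is a randomized polynomial-time algorithm that, given an inductively $k$-independent graph with its ordering, returns an independent set $S$ with $\E f(S)\ge\frac{1-\eps}{\rho_k}\opt$ if $f$ is monotone, and $\E f(S)\ge\frac{1-\eps}{\rho_k'}\opt$ in general.
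\end{theorem}

\begin{table}[htb]
\centering\small
\begin{tabular}{llll}
\toprule
Graphs&Objective&Earlier&This paper\\
\midrule
$k$-perfectly&modular&$2k$ \cite{KT14}&$k+1$\\
orientable&monotone&$(k+1)(1+1/k)^k$ \cite{CQ23}&$k+2+2\sqrt{k+1}$\\
&non-negative&$e(k+1)$ \cite{CQ23}&$k+4+2\sqrt{2k+4}$\\
\midrule
inductively&modular&$k$ \cite{AADK02}&$k$ is optimal\\
$k$-independent&monotone&$k+1+2\sqrt k$ \cite{CQ23}&$\rho_k<k+1+\sqrt{2k}$\\
&non-negative&$\min\{e(k+1),\,2k+1+\sqrt{8k}\}$ \cite{CQ23}&$\rho_k'<k+2+2\sqrt{k+1}$\\
\bottomrule
\end{tabular}
\caption{Reciprocals of the approximation ratios, omitting factors of $1-\eps$.}\label{tab}
\end{table}

\begin{remark}
Theorem~\ref{thm:ind} improves the ratios of \cite{CQ23} for every $k$. For chordal graphs it gives $0.317$ in place of $1/4$ (monotone) and $0.205$ in place of $\frac1{2e}<0.184$ (non-negative). Theorem~\ref{thm:main} improves the earlier ratios for orientable graphs when $k\ge2$ (modular), $k\ge3$ (monotone) and $k\ge6$ (non-negative). For smaller $k$ it does not, although in the submodular cases it replaces a randomized algorithm by a deterministic one. Together the two theorems answer the three questions above.
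\end{remark}

\begin{remark}
For MWIS in $t$-interval graphs with a given representation, Theorem~\ref{thm:main} improves the ratio $\frac1{2t}$ of Bar-Yehuda et al.\ \cite{BHNSS06} to $\frac{1-\eps}{t+1}$.
\end{remark}

Earlier algorithms for MWIS in orientable graphs convert the orientation into an ordering, which loses a factor of two. We avoid orderings. After a local search, a typical vertex has either one much heavier neighbor in the solution or two comparable ones, so the two ends of an edge can share its cost. The count by two neighbors is the one behind the fractional version of Reed's conjecture \cite{MR02}; see \cite{KP19} for a conjectured form with average degrees. Our swaps are the claws of Berman \cite{Ber00}. To exploit the orientation, we apply them to many solutions at once, with priorities that push each vertex toward a share of the solutions proportional to its LP value. The outer loop is the round-or-cut method \cite{CFLP00}, which \cite{HM26} uses for set packing.

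\paragraph{Organization:}
Section~\ref{sec:prelim} collects the facts we use. Sections~\ref{sec:seq}, \ref{sec:ls} and~\ref{sec:hard} prove Theorems~\ref{thm:ind}, \ref{thm:main} and~\ref{thm:hard}, and can be read independently. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Submodular functions.}
We write $f_A(v)=f(A+v)-f(A)$, which is $0$ if $v\in A$. Submodularity says that $f_A(v)\ge f_{A'}(v)$ whenever $A\subseteq A'$ and $v\notin A'$. Single vertices are independent, so $f(\{v\})\le\opt$, and hence $0\le f(A)\le n\,\opt$ for all $A$. We assume $1\le k\le n$ and $\opt>0$.

\begin{lemma}[\cite{BFNS14}]\label{lem:bfns}
Let $f$ be non-negative and submodular, and let the random set $S$ contain each vertex with probability at most $p$. Then $\E f(S\cup T)\ge(1-p)f(T)$ for every fixed set $T$.
\end{lemma}

\paragraph{Incremental values.}
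In a list of distinct vertices, the \emph{incremental value} of $v$ is $f_A(v)$, where $A$ is the set of entries before $v$ \cite{CGQ15}. The incremental values add up to the value of the list. Deleting an entry does not decrease the incremental value of any other entry.

\paragraph{Multilinear extension.}
For $y\in[0,1]^V$ let $F(y)=\E f(R)$, where $R$ contains each $v$ independently with probability $y_v$. We use the measured continuous greedy algorithm.

\begin{lemma}[\cite{FNS11}]\label{lem:mcg}
Let $Q\subseteq[0,1]^V$ be a down-closed polytope that contains the indicator vectors of all independent sets, and over which linear functions can be optimized in polynomial time. Let $0<\lambda\le2$, and let $\xi$ be inverse polynomial in $n$. In randomized polynomial time one can find $y\in[0,1]^V$ with $y/\lambda\in Q$ such that $\E F(y)\ge(1-e^{-\lambda}-\xi)\opt$ if $f$ is monotone, and $\E F(y)\ge(\lambda e^{-\lambda}-\xi)\opt$ if $f$ is non-negative and $\lambda\le1$.
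\end{lemma}

\paragraph{Label cover.}
An instance consists of a bipartite graph with sides $X$ and $Y$, and a map $\pi_e:\Sigma\to[r]$ for each edge $e$. A labeling gives each $x\in X$ a label in $\Sigma$ and each $y\in Y$ a label in $[r]$. It satisfies $e=xy$ if $\pi_e$ maps the label of $x$ to the label of $y$.

\begin{lemma}[\cite{ALMSS98,Raz98}]\label{lem:lc}
For every $\eta>0$ there are a finite set $\Sigma$ and an integer $r$ for which it is NP-hard to distinguish instances where some labeling satisfies all edges from instances where no labeling satisfies more than an $\eta$ fraction.
\end{lemma}

\section{Approximating via Sequential Rounding}\label{sec:seq}

Let $v_1,\dots,v_n$ certify that $G$ is inductively $k$-independent. Suppose $y\in[0,1]^V$ satisfies $y(A_i)\le b$ for all $i$. The contention resolution scheme of \cite{CQ23} retains an $e^{-b}$ fraction of $F(y)$. We retain a $\frac1{1+b}$ fraction.

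\begin{framed}
\noindent\texttt{sequential-rounding}$(y,b,m)$
\begin{enumerate}
\item Start with $m$ empty sets $I_1,\dots,I_m$.
\item For $i=n,n-1,\dots,1$: among the indices $j$ with $I_j\cap A_i=\emptyset$, choose $m_i=\lfloor my_i/(1+b)\rfloor$ uniformly at random, and add $v_i$ to the chosen sets.
\item Return $S=I_1$.
\end{enumerate}
\end{framed}

Equalizing acceptance probabilities in this way is familiar from online selection \cite{Ala14,EFGT22}. The resulting scheme need not be monotone in the sense of \cite{CVZ14}, so the usual argument for submodular functions does not apply. We instead take marginal values in the order opposite to the order of processing.

\begin{lemma}\label{lem:seq}
The algorithm returns an independent set $S$ with $\E f(S)\ge\frac{F(y)}{1+b}-\frac{n^2}{m}\opt$.
\end{lemma}

\begin{proof}
When $v_i$ is processed, at most $my(A_i)/(1+b)\le mb/(1+b)$ of the sets meet $A_i$. At least $m/(1+b)\ge m_i$ indices are therefore available. So the algorithm is well defined, and its sets are independent. Conditioned on everything before this step, $v_i$ enters $S$ with some probability $\pi_i\le y_i$. By symmetry among the $m$ sets, the unconditional probability is $m_i/m$.

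We build a set $R\supseteq S$ alongside the algorithm. Put $v_i$ in $R$ if it enters $S$, and otherwise with probability $(y_i-\pi_i)/(1-\pi_i)$. Then $v_i\in R$ with probability exactly $y_i$, whatever happened earlier. Hence $R$ is an independent sample with marginals $y$. Moreover $R_i=R\cap\{v_1,\dots,v_{i-1}\}$, which is decided after $v_i$, is independent of the event $v_i\in S$. Taking incremental values in the order $v_1,\dots,v_n$ and using $S\subseteq R$,
\[
\E f(S)\ge\E\sum_{v_i\in S}f_{R_i}(v_i)=\sum_i\frac{m_i}{m}\,\E f_{R_i}(v_i).
\]
To finish, note that $F(y)=\sum_iy_i\,\E f_{R_i}(v_i)$, that $\big|\frac{m_i}m-\frac{y_i}{1+b}\big|\le\frac1m$, and that $|f_{R_i}(v_i)|\le n\,\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Apply Lemma~\ref{lem:mcg} to $Q=\{x\in[0,1]^V:x(A_i)\le k\text{ for all }i\}$. Then apply Lemma~\ref{lem:seq} with $b=k\lambda$ and a large polynomial $m$. Up to a factor $1-\eps$, the ratio is
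\[
\frac{1-e^{-\lambda}}{1+k\lambda}\quad\text{for monotone $f$},\qquad
\frac{\lambda e^{-\lambda}}{1+k\lambda}\quad\text{for non-negative $f$.}
\]
At $\lambda=\lambda_k$ the first expression equals $1/(ke^{\lambda_k})=1/\rho_k$, and $e^\lambda>1+\lambda+\lambda^2/2$ gives $\lambda_k<\sqrt{2/k}$. The maximum of the second expression is $1/\rho'_k$. For $0<\lambda<1$ we have
\[
\Big(k+\frac1\lambda\Big)e^\lambda<\frac{k+1/\lambda}{1-\lambda}=\frac1\lambda+\frac{k+1}{1-\lambda},
\]
and the right side has minimum $(1+\sqrt{k+1})^2$.
\end{proof}

\section{Local Search Approach for $k$-Perfectly Orientable Graphs}\label{sec:ls}

We prove Theorem~\ref{thm:main} with $1-O(\eps)$ in place of $1-\eps$, which suffices. Assume that $1/\eps$ is an integer and at least $10$. Let $K=k+1$ and $M=1/\eps^2$, so that $(1+\eps)^M>1/\eps$. A rational parameter $\lambda>0$ will be chosen at the end according to the kind of objective. Put
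\[
c=\frac{1-3\eps}{1+\eps}\cdot\frac{\lambda}{1+K\lambda},\qquad
B=\Big\lceil\frac{3(n+1)(1+K\lambda)}{\eps}\Big\rceil,\qquad
m=\Big\lceil\frac{nB^{M+2}}{c}\Big\rceil .
\]
For our choices of $\lambda$, the numbers $1/c$, $B$ and $m$ are polynomial in $n$. Scale $f$ so that $\max_vf(\{v\})=B$. Then $\opt\ge B$.

\subsection{Items and the relaxation}

An \emph{item} is a pair $u=(v,s)\in\cU=V\times[B]$. We think of it as the vertex $v$ together with a promise to contribute $s_u=s$. For items $u=(v,s)$ and $a=(v',s')$, write $u\to a$ if $v'=v$ or $v'\in N^+(v)$. The items \emph{conflict}, written $u\sim a$, if $u\to a$ or $a\to u$. In particular an item conflicts with itself. When a set of items appears as an argument of $f$, it stands for its set of vertices.

Fix an optimal set $O$ and any order on it. For $v\in O$, let $O_{<v}$ be the part of $O$ before $v$, and let $\nu_v=f_{O_{<v}}(v)$. By optimality $\nu_v\ge f_{O-v}(v)\ge0$, and also $\nu_v\le B$. Define
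\[
O^*=\{(v,\lfloor\nu_v\rfloor):v\in O,\ \nu_v\ge1\},\qquad\Gamma^*=\sum_{o\in O^*}s_o\in[\opt-n,\opt].
\]
The algorithm tries every $\Gamma\in[nB]$ as a guess for $\Gamma^*$. Let $P_\Gamma$ be the set of $x\in\mathbb{R}_+^{\cU}$ with
\[
\sum_{s}x_{(v,s)}\le1\quad(v\in V),\qquad
\sum_{a:\,u\to a}x_a\le k\quad(u\in\cU),\qquad
\sum_us_ux_u\ge\Gamma .
\]
The indicator vector $\chi$ of $O^*$ lies in $P_{\Gamma^*}$. Given $x\in P_\Gamma$, the local search below either finds a good independent set or yields an inequality that separates $x$ from $\chi$.

\subsection{The local search}

We maintain $m$ lists $I_1,\dots,I_m$, each consisting of pairwise non-conflicting items. Item $u$ owns $q_u$ \emph{slots}, where $q_u=\lfloor cmx_u\rfloor$ if this number is at least $B^M$, and $q_u=0$ otherwise. Every occurrence of $u$ in a list occupies its own slot of $u$. Each slot has a \emph{loss} in $[0,s_u]$, and an empty slot has loss $s_u$. The following invariant holds throughout:
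\begin{equation}\label{eq:inv}
\text{an occurrence of $u$ whose slot has loss $\ell$ has incremental value at least $s_u-\ell$.}
\end{equation}
Let $h_u(z)$ be the number of slots of $u$ with loss greater than $z$. The search decreases the potential
\[
\Phi=\sum_{u:\,q_u>0}\frac1{q_u}\int_0^{s_u}\frac{h_u(z)(h_u(z)+1)}2\;Mz^{M-1}\,dz .
\]

\begin{framed}
\noindent\texttt{local-search}$(x)$

\smallskip\noindent Start with all lists and slots empty. A \emph{move} is given by an index $j$ and a sequence $J$ of at most $1/\eps$ pairwise non-conflicting items that own slots. It does the following.
\begin{enumerate}
\item Delete from $I_j$ every item that conflicts with an item of $J$, and empty its slot.
\item For each $u=(v,s)\in J$ in turn:
\begin{enumerate}
\item Let $\ell=\max\{0,s-f_{I_j}(v)\}$, for the current $I_j$. If $\ell>s$, the move is illegal.
\item Take a slot of $u$ with the largest loss. If it is occupied, delete that occurrence from its list.
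\item Append $u$ to $I_j$, using this slot with loss $\ell$.
\end{enumerate}
\end{enumerate}
While some legal move decreases $\Phi$ by at least $\eps$, perform it.
\end{framed}

Deletions do not decrease incremental values, so \eqref{eq:inv} is preserved. Initially $\Phi\le nmB^M$, and $\Phi$ is never negative. There are $m|\cU|^{O(1/\eps)}$ possible moves. Hence the search takes polynomial time.

From now on we consider the final state. Let $\alg=\frac1m\sum_jf(I_j)$, and let $p_u$ be the fraction of lists that contain $u$. Thus $p_u\le q_u/m\le cx_u$. Let $W_u$ be the average of $\ell^M$ over the losses $\ell$ of the slots of $u$, with $W_u=0$ if $q_u=0$. Define
\[
w_u=1+W_u,\qquad t_u=w_u^{1/M},\qquad\theta_{a,u}=\frac{w_a}{w_a+w_u},\qquad T=\sum_ux_ut_u .
\]
Here $t_u$ measures how poorly $u$ is served, $w_u$ is its priority, and $\theta_{a,u}$ is the extent to which $a$ counts as blocking $u$. The first lemma reduces our task to bounding $T$.

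\begin{lemma}\label{lem:value}
$\alg\ge c(\Gamma-1-T)$.
\end{lemma}

\begin{proof}
The average loss of the slots of $u$ is at most $W_u^{1/M}\le t_u$. By \eqref{eq:inv}, $\alg\ge\sum_u\frac{q_u}m(s_u-t_u)$. Also $cx_u-B^M/m\le q_u/m\le cx_u$. Therefore $\alg\ge c\Gamma-nB^{M+2}/m-cT\ge c(\Gamma-1-T)$.
\end{proof}

\subsection{Analysis of a local optimum}

We first bound how far the lists can lower the marginal values of $O^*$. Marginals of this form are also used in \cite{ST26}, and a similar telescoping bound appears in \cite{HMY26}. For $o=(v,s)\in O^*$ and $j\in[m]$, define the \emph{damage}
\[
d_{o,j}=\min\Big\{s,\ \max\big\{0,\ s-f_{(I_j\cup O_{<v})-v}(v)\big\}\Big\}.
\]
Let $D=0$ if $f$ is modular, $D=\alg$ if $f$ is monotone, and $D=\alg+c(\Gamma+n)$ in the general case. The algorithm can compute $D$.

\begin{lemma}\label{lem:damage}
If $\Gamma=\Gamma^*$, then $\frac1m\sum_j\sum_{o\in O^*}d_{o,j}\le D$.
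\end{lemma}

\begin{proof}
If $f$ is modular, every $d_{o,j}$ is $0$. Otherwise fix $j$, and for $v\in O$ let $e_v=\nu_v-f_{I_j\cup O_{<v}}(v)$. If $v$ does not occur in $I_j$, then $e_v\ge0$ by submodularity. If it does, then $e_v=\nu_v\ge0$. In both cases $e_v\ge d_{o,j}$ when $o$ is the item of $v$ in $O^*$, because $s_o\le\nu_v$. Telescoping gives
\[
\sum_od_{o,j}\le\sum_{v\in O}e_v=f(I_j)+f(O)-f(O\cup I_j).
\]
For monotone $f$ this is at most $f(I_j)$. In general, each vertex occurs in at most a $c$ fraction of the lists. By Lemma~\ref{lem:bfns}, the average of $f(O)-f(O\cup I_j)$ over $j$ is then at most $c\,\opt\le c(\Gamma+n)$.
\end{proof}

Call $o\in O^*$ \emph{good for $j$} if $(1+\eps)(1+d_{o,j})\le t_o$. For such items the search behaves like a weighted local search with weights $w$.

\begin{lemma}\label{lem:swap}
Let $J\subseteq O^*$ be a non-empty set of at most $1/\eps$ items that are good for $j$. Let $X$ be the set of items of $I_j$ that conflict with an item of $J$. Then $(1-2\eps)w(J)<w(X)$.
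\end{lemma}

\begin{proof}
Consider the move given by $j$ and $J$, with $J$ in the order of $O$. All of $h$, $W$, $w$, $t$ and $d$ refer to the state before the move. Note that $W_u=\frac1{q_u}\int_0^{s_u} h_u(z)Mz^{M-1}dz$ when $q_u>0$.

Deleting $a\in X$ raises $h_a$ by one on part of $[0,s_a]$. This increases $\Phi$ by at most
\[
\frac1{q_a}\int_0^{s_a}(h_a(z)+1)Mz^{M-1}dz\le W_a+\frac{B^M}{q_a}\le w_a .
\]

Now let $o=(v,s)\in J$. Let $L$ be the largest loss of a slot of $o$, or $0$ if there is none. Since $t_o\le1+L$ and $o$ is good, $d_{o,j}<L\le s$. So $o$ owns slots, and the truncation at $s$ in the definition of $d_{o,j}$ is inactive. When $o$ is appended, the vertices of the list lie in $(I_j\cup O_{<v})-v$. By submodularity its new loss satisfies $\ell\le d_{o,j}<L$. In particular the move is legal.

Step 1 can only have raised the counting function of $o$. Replacing the largest loss by $\ell$ lowers that function by one at every $z\ge\ell$ where it is positive. This decreases $\Phi$ by at least
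\[
\frac1{q_o}\int_\ell^{s}h_o(z)Mz^{M-1}dz\ge W_o-\ell^M=w_o-(1+\ell^M)\ge(1-\eps)w_o .
\]
The last step uses $1+\ell^M\le(1+d_{o,j})^M\le(1+\eps)^{-M}w_o\le\eps w_o$.

Altogether the move decreases $\Phi$ by at least $(1-\eps)w(J)-w(X)$. The search has stopped, so this is less than $\eps\le\eps w(J)$.
\end{proof}

The next lemma says that most items of $O^*$ are blocked to a total extent of about $1$ in every list.

\begin{lemma}\label{lem:list}
For every $j$,
\[
\sum_{o\in O^*}t_o\Big(1-3\eps-\sum_{a\in I_j,\ a\sim o}\theta_{a,o}\Big)\le\sum_{a\in I_j}t_a+\sum_{o\in O^*}(1+d_{o,j}).
\]
\end{lemma}

\begin{proof}
If $o$ is not good for $j$, its term on the left is at most $(1-3\eps)t_o\le1+d_{o,j}$. It remains to show that the good items contribute at most $\sum_{a\in I_j}t_a$.

Let $o$ be good, and let $X_o$ be the set of items of $I_j$ that conflict with it. By Lemma~\ref{lem:swap}, $X_o\ne\emptyset$. Assign $o$ to an item $a\in X_o$ with the largest $w_a$, and put $\gamma_o=(1-2\eps)w_o-w(X_o-a)$. By the choice of $a$,
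\begin{equation}\label{eq:deficit}
1-2\eps-\sum_{a'\in X_o}\theta_{a',o}\le1-2\eps-\frac{w(X_o)}{w_a+w_o}\le\frac{\gamma_o}{w_a+w_o}.
\end{equation}
If $\gamma_o<\eps w_a$, then \eqref{eq:deficit} shows that the term of $o$ is not positive.

Let $J_a$ be the set of good items that are assigned to $a$ and have $\gamma_o\ge\eps w_a$. Consider a non-empty $J\subseteq J_a$ with $|J|\le1/\eps$. The items of $I_j$ in conflict with $J$ have total weight at most $w_a+\sum_{o\in J}w(X_o-a)$. So Lemma~\ref{lem:swap} gives $\sum_{o\in J}\gamma_o<w_a$. This is impossible if $|J|=1/\eps$. Hence $|J_a|<1/\eps$, and $\sum_{o\in J_a}\gamma_o\le w_a$.

Finally, $t_o/t_a=(w_o/w_a)^{1/M}\le1+w_o/w_a$. By \eqref{eq:deficit}, the terms of $J_a$ add up to at most
\[
\sum_{o\in J_a}\frac{t_o\gamma_o}{w_a+w_o}\le\frac{t_a}{w_a}\sum_{o\in J_a}\gamma_o\le t_a .\qedhere
\]
\end{proof}

Define an affine function on $\mathbb{R}^{\cU}$ by
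\[
\Lambda(y)=\sum_uy_ut_u\Big(1-3\eps-\sum_{a\sim u}p_a\theta_{a,u}\Big)-\sum_ap_at_a .
\]
Averaging Lemma~\ref{lem:list} over $j$ and applying Lemma~\ref{lem:damage} gives the following.

\begin{corollary}\label{cor:valid}
If $\Gamma=\Gamma^*$, then $\Lambda(\chi)\le D+n$.
\end{corollary}

We now evaluate $\Lambda$ at $x$. This is where the orientation is used and the factor of two is saved.

\begin{lemma}\label{lem:sym}
$\Lambda(x)\ge\frac c\lambda\,T$.
\end{lemma}

\begin{proof}
Take items $a,u$ with $\sigma=w_a/w_u\ge1$. Since $\sigma^{1/M}\le1+(\sigma-1)/M$,
\[
t_u\theta_{a,u}+t_a\theta_{u,a}=t_u\,\frac{\sigma+\sigma^{1/M}}{\sigma+1}\le(1+\eps)t_u=(1+\eps)\min\{t_u,t_a\}.
\]
The two outer expressions are symmetric in $a$ and $u$, so the inequality holds for all pairs. Summing over ordered pairs,
\[
\sum_{u\sim a}x_ux_at_u\theta_{a,u}
\le\frac{1+\eps}2\sum_{u\sim a}x_ux_a\min\{t_u,t_a\}
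\le(1+\eps)\sum_{u\to a}x_ux_at_u
\le(1+\eps)kT .
\]
Using $p_a\le cx_a$ in both places where $p_a$ appears in $\Lambda$, we obtain
\[
\Lambda(x)\ge\big(1-3\eps-(1+\eps)Kc\big)T=\frac{1-3\eps}{1+K\lambda}\,T\ge\frac c\lambda\,T.\qedhere
\]
\end{proof}

\subsection{Rounding or cutting}

Write the inequality $\Lambda(y)\le D+n$ as $\langle g,y\rangle\le b$. To control bit lengths we weaken it to $\langle g',y\rangle\le b'$, where all numbers are multiples of $\frac1{8n}$ and
\[
g_u-\tfrac1{4n}\le g'_u\le g_u,\qquad b\le b'\le b+\tfrac14 .
\]
Points of $P_\Gamma$ are non-negative and have $\ell_1$-norm at most $n$. At such a point the weakening lowers the violation by an amount between $0$ and $\frac12$.

\begin{framed}
\noindent\texttt{round-or-cut}$(G,f,k)$
\begin{enumerate}
\item For each $\Gamma\in[nB]$, set $P\gets P_\Gamma$ and repeat while $P\ne\emptyset$:
\begin{enumerate}
\item Let $x$ be the point of $P$ with the least Euclidean norm. Run \texttt{local-search}$(x)$.
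\item If $\langle g',x\rangle\ge b'+\frac12$, add the constraint $\langle g',y\rangle\le b'$ to $P$. Otherwise go to the next $\Gamma$.
\end{enumerate}
\item Return the vertex set of the best list produced by any call of \texttt{local-search}.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:time}
The algorithm runs in polynomial time. Some call of \texttt{local-search} has $\Gamma=\Gamma^*$ and $\Lambda(x)\le D+n+1$.
\end{lemma}

\begin{proof}
We have $t_u\le B+1$ and $\sum_ap_a\le n$, so $\|g'\|_2$ and $b'$ are polynomially bounded. The point $x$ solves a convex quadratic program, which takes polynomial time \cite{KTK80}. Suppose a constraint is added and $x'$ is the next point. Then $\|x'-x\|_2\ge1/(2\|g'\|_2)$. Since $x$ has the least norm in a convex set that contains $x'$, we also have $\|x'\|_2^2\ge\|x\|_2^2+\|x'-x\|_2^2$. Squared norms in $P_\Gamma$ are at most $n$, so each $\Gamma$ takes polynomially many rounds.

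For $\Gamma=\Gamma^*$, Corollary~\ref{cor:valid} keeps $\chi$ in $P$. The loop therefore ends in step (b) with $\langle g',x\rangle<b'+\frac12$. This implies $\Lambda(x)\le D+n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the call given by Lemma~\ref{lem:time}. The output has value at least $\alg$. Lemma~\ref{lem:sym} gives $cT\le\lambda(D+n+1)$, and then Lemma~\ref{lem:value} gives
\[
\alg+\lambda D\ge c\,\Gamma^*-c-\lambda(n+1).
\]
Substitute the value of $D$ and use $\Gamma^*\ge\opt-n$; in the general case we will have $\lambda<1$. Because $\lambda\le2c(1+K\lambda)$, the additive errors total at most
\[
c(n+1)+\lambda cn+\lambda(n+1)\le3c(n+1)(1+K\lambda)\le\eps cB\le\eps c\,\opt .
\]
Recall that $c=(1-O(\eps))/(K+1/\lambda)$. There are three cases.

\emph{Modular $f$.} We get $\alg\ge(1-\eps)c\,\opt$. Taking $\lambda=1/\eps$ gives $\rho=K$.

\emph{Monotone $f$.} We get $(1+\lambda)\alg\ge(1-\eps)c\,\opt$. Taking $\lambda=1/\sqrt K$ gives
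\[
\rho=(1+\lambda)(K+1/\lambda)=K+1+2\sqrt K .
\]

\emph{Non-negative $f$.} We get $(1+\lambda)\alg\ge(1-\lambda-\eps)c\,\opt$. Taking $\lambda=1/(1+\sqrt{2K+2})<1/3$ gives
\[
\rho=\frac{(1+\lambda)(K+1/\lambda)}{1-\lambda}=\frac1\lambda+\frac{2K+2}{1-\lambda}-K=K+3+2\sqrt{2K+2}.
\]
Rounding $\lambda$ to a nearby rational costs another factor of $1-O(\eps)$. With $K=k+1$ these are the claimed bounds.
\end{proof}

\section{A Matching Hardness Result}\label{sec:hard}

We build a graph in levels. At each level, a chosen vertex blocks part of the weight below it. With a satisfying labeling, groups of $k$ chosen vertices block the same part. Without a good labeling they block mostly different parts, so the weight below is used up $k$ times as fast. The consistency test is in the style of Feige's $k$-prover system \cite{Fei98}. What keeps the graph $k$-simplicial through many levels is that a complete join of two unions of $k$ cliques is again a union of $k$ cliques.

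Fix a label cover instance as in Lemma~\ref{lem:lc}. Let $p_x$ be the fraction of edges incident to $x\in X$. A \emph{test} $\tau=(e_1,\dots,e_k)$ is sampled as follows. Choose a uniformly random edge $e_1=x_1y$, and then choose $e_2=x_2y,\dots,e_k=x_ky$ independently and uniformly among the edges at $y$. Each $e_i$ is then a uniformly random edge. Let $q_\tau$ be the probability of $\tau$. For $b\in[r]$ put
\[
C_{\tau,b}=\bigcup_{i=1}^k\big\{(x_i,\sigma):\sigma\in\Sigma,\ \pi_{e_i}(\sigma)=b\big\}.
\]
Let $G_0$ be the graph with no vertices. The weighted graph $G_d$ has two kinds of parts.
\begin{itemize}
\item The \emph{top layer} is $X\times\Sigma$. Vertex $(x,\sigma)$ has weight $p_x$. Each set $\{x\}\times\Sigma$ is a clique, and the top layer has no other internal edges.
\item For each test $\tau$ and each $b\in[r]$ there is a separate copy of $G_{d-1}$, with its weights multiplied by $q_\tau/r$. Every vertex of this copy is adjacent to every vertex of $C_{\tau,b}$.
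\end{itemize}
For constant $k$, $r$ and $d$, the construction takes polynomial time.

\begin{lemma}
$G_d$ is $k$-simplicial, and a certifying ordering can be computed in polynomial time.
\end{lemma}

\begin{proof}
List the copies first, each in its recursive order, and then the top layer. The later neighbors of a top vertex form a clique. Now take a vertex in the copy for $(\tau,b)$. By induction, its later neighbors inside the copy form a union of $k$ cliques $Z_1,\dots,Z_k$. Its remaining later neighbors form $C_{\tau,b}$, which is a union of $k$ cliques $Z'_1,\dots,Z'_k$. The copy is completely joined to $C_{\tau,b}$, so each $Z_i\cup Z_i'$ is a clique.
\end{proof}

Let $\alpha_d$ be the maximum weight of an independent set in $G_d$. An independent subset $S$ of the top layer is a labeling of some of the vertices of $X$. Let $\phi(S)$ be its weight. Let $\beta(S)$ be the probability that $S$ meets $C_{\tau,b}$, for a random test $\tau$ and a uniform $b\in[r]$. The multipliers $q_\tau/r$ add up to $1$, and there are no edges between different copies. Therefore
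\begin{equation}\label{eq:rec}
\alpha_d=\max_S\ \big[\phi(S)+(1-\beta(S))\,\alpha_{d-1}\big].
\end{equation}

\begin{lemma}
If some labeling satisfies all edges, then $\alpha_d\ge r(1-e^{-d/r})$.
\end{lemma}

\begin{proof}
Let $S$ be the restriction of this labeling to $X$, so $\phi(S)=1$. For a test at $y$, the set $S$ meets $C_{\tau,b}$ only when $b$ is the label of $y$. Hence $\beta(S)=1/r$. By \eqref{eq:rec}, $\alpha_d\ge1+(1-1/r)\alpha_{d-1}$, and so $\alpha_d\ge r(1-(1-1/r)^d)$.
\end{proof}

\begin{lemma}
If no labeling satisfies more than an $\eta$ fraction of the edges, then $\alpha_d\le r/k+dk\eta/2$.
\end{lemma}

\begin{proof}
Fix $S$. Say that an edge $e=xy$ \emph{votes for} $b$ if $S$ gives $x$ a label $\sigma$ with $\pi_e(\sigma)=b$. Let $\mu_y(b)$ be the fraction of the edges at $y$ that vote for $b$. For $i\ne i'$, the probability that $e_i$ and $e_{i'}$ in a random test vote for the same value is
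\[
\E_y\sum_b\mu_y(b)^2\le\E_y\max_b\mu_y(b)\le\eta .
\]
The last inequality holds because we can label each $y$ with its most popular value.

The expected number of distinct values voted for in a test is $r\beta(S)$. The number of distinct values is at least the number of votes minus the number of agreeing pairs. Thus $r\beta(S)\ge k\phi(S)-\binom k2\eta$, which gives $\phi(S)\le\beta(S)r/k+k\eta/2$. By \eqref{eq:rec},
\[
\alpha_d\le\max\{r/k,\ \alpha_{d-1}\}+k\eta/2 .
\]
The claim follows by induction on $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose an integer $L$, and then $\eta>0$, so that
\[
\frac{1-e^{-L}}{1/k+Lk\eta/2}>k-\eps .
\]
Take $\Sigma$ and $r$ from Lemma~\ref{lem:lc}, and let $d=Lr$. By the last two lemmas, the values of $\alpha_d$ in the two cases differ by a factor greater than $k-\eps$. A $\frac1{k-\eps}$-approximation on $G_d$ would distinguish them.
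\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:concl}

To first order in $k$, neither a submodular objective, nor the loss of monotonicity, nor a cyclic orientation makes the problem harder than MWIS with an elimination ordering. We have not determined the lower-order terms, and several questions remain.

\begin{itemize}
\item For submodular objectives, the reciprocal of the optimal ratio lies between $k$ and $k+O(\sqrt k)$. Is it $k+O(1)$? For monotone functions on interval graphs, the optimal ratio lies between $0.317$ and $1-1/e$, the upper bound coming from partition matroids.
\item For MWIS in $k$-perfectly orientable graphs the reciprocal lies between $k$ and $k+1$. Can the additive $1$ be removed?
\item Can the ratios of \cite{CQ23} for orientable graphs be improved for $k\le2$ in the monotone case, and for $k\le5$ in the non-negative case?
\item The algorithm of Section~\ref{sec:ls} takes time $n^{O(1/\eps^2)}$ and solves convex programs. Is there a fast combinatorial algorithm with the same leading constant, or one that does not need the orientation?
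\end{itemize}

\end{document}
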